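# An elementary proof of the Dirichlet modulus of continuity estimate on weighted manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the modulus of continuity estimate of Li, Tu and Wang for viscosity solutions of isotropic quasilinear parabolic equations with Dirichlet data. It uses the definition of a viscosity solution, Gaussian averaging and one second-variation computation. It needs neither the Crandall–Ishii theorem on sums nor a comparison principle for viscosity solutions. The estimate as originally stated is false when the lower bound for the boundary mean curvature is positive, and the interval on which the modulus is defined may need enlarging. We give counterexamples on both points and prove the corrected statement in full.

## 1. Introduction

### Setting

Let $M^n$ be a compact connected Riemannian manifold with smooth nonempty boundary, and let $f\in C^\infty(M)$. Write $d$ for the distance, $D$ for the diameter, $\rho=d(\cdot,\partial M)$ and $R=\max\rho$. Put $\Delta_f=\Delta-\langle\nabla f,\nabla\cdot\rangle$ and $H_f=H-\langle\nabla f,\nu\rangle$. Here $\nu$ is the outward normal, and $H=n-1$ for the Euclidean unit ball. We assume one of the following.

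* **(G1)** For some $N\in[n,\infty)$ and $\kappa,\Lambda\in\mathbb R$,
$$\operatorname{Ric}+\nabla^2f-\frac{df\otimes df}{N-n}\ge (N-1)\kappa,\qquad H_f\ge (N-1)\Lambda .$$
If $N=n$, then $f$ is constant and the fraction is omitted.
* **(G2)** $\operatorname{Ric}+\nabla^2f\ge0$ and $H_f\ge0$.

Under (G1) define $C$, $h$ and $k$ by
$$C''+\kappa C=0,\quad C(0)=1,\quad C'(0)=-\Lambda,\qquad h=-(N-1)\frac{C'}{C},\qquad k=(N-1)|\kappa| .$$
Thus $h=(N-1)T_{\kappa,\Lambda}$ in the notation of [LTW]. Under (G2), and in the trivial case $N=1$, take $\kappa=\Lambda=k=0$, $C=1$ and $h=0$. It is understood that $h$ is defined on $[0,R)$, that is, $C>0$ there. We allow $C(R)=0$. In all cases
$$H_f\ge h(0),\qquad h'\ge -k .$$

Let $\alpha,\beta:[0,\infty)\to[0,\infty)$ be continuous. Where $\nabla w\neq0$, set $e=\nabla w/|\nabla w|$ and
$$Q[w]=\alpha(|\nabla w|)\,\nabla^2w(e,e)+\beta(|\nabla w|)\big(\Delta_fw-\nabla^2w(e,e)\big).$$
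The corresponding one-dimensional operator is
$$\mathcal L\varphi=\alpha(\varphi')\varphi''-h\,\beta(\varphi')\varphi' .$$

Viscosity solutions of $u_t=Q[u]$ are defined, as in [LTW], through the semicontinuous envelopes of $Q$. We use only the following part of the definition. It holds for both $v=u$ and $v=-u$, since $Q$ is odd.

**(V)** Suppose $w$ is $C^2$ and $v-w$ has a local maximum at an interior point of $M\times(0,T)$. At that point, $w_t\le Q[w]$ if $\nabla w\ne0$, and $w_t\le0$ if $\nabla w=0$ and $\nabla^2w=0$.

A function $\omega$ is a *modulus of continuity* for $v$ if $v(x)-v(y)\le2\omega(d(x,y)/2)$ for all $x,y\in M$.

**Theorem.** *Assume (G1) or (G2). Let $u\in C(M\times[0,T))$ be a viscosity solution of $u_t=Q[u]$ that vanishes on $\partial M$. Let $\varphi$ be $C^2$ on $[0,\max\{R,D/2\}]\times[0,T)$, with $\varphi(0,t)=0$, $\varphi'\ge0$ and*
$$\varphi_t\ge\mathcal L\varphi\quad\text{on }(0,R)\times(0,T).\tag{1}$$
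*Suppose that $|u(\cdot,0)|\le\varphi(\rho,0)$.*

*(a) Then $|u(\cdot,t)|\le\varphi(\rho,t)$ for all $t\in[0,T)$.*

*(b) Suppose also that $\Lambda\le0$, that $\varphi''\le0$, and that $\varphi(\cdot,0)$ is a modulus of continuity for $u(\cdot,0)$. Then $\varphi(\cdot,t)$ is a modulus of continuity for $u(\cdot,t)$ for all $t\in[0,T)$.*

**Singular coefficients.** If $\alpha,\beta$ are defined and continuous only on $(0,\infty)$, then (1) presupposes $\varphi'>0$ on $(0,R)\times(0,T)$. The proof below then applies without the second clause of (V), provided $\beta(\varphi')\varphi'$ is bounded on $(0,R)\times(0,T_1)$ for each $T_1<T$. This is automatic for the $p$-Laplacian with $1<p<2$, and also whenever $\varphi'>0$ on $[0,R]\times[0,T)$.

### Relation to the original statement

Part (b) is the main theorem of Li, Tu and Wang [LTW, Theorem 1.1], with two corrections. All references to [LTW] are to the arXiv version. Section 5 shows that both corrections are necessary.

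1. **The sign of $\Lambda$.** The estimate is asserted in [LTW] for all real $\Lambda$. It is false for every $\Lambda>0$, every $\kappa$ and every $n\ge2$, already for the heat equation. The interior case of the proof there needs (1) with $T_{\kappa,0}$, which does not follow from (1) with $T_{\kappa,\Lambda}$ when $\Lambda>0$. For positive $\Lambda$, part (a) holds as it stands, and part (b) applies after replacing $\Lambda$ by $0$.
2. **The interval.** In [LTW], $\varphi$ is given on $[0,D/2]$ but is evaluated at $\rho$, which can exceed $D/2$. The conditions on $\varphi$ must hold up to $R$. Nothing changes when $R\le D/2$.

The eigenvalue bound [LTW, Theorem 1.2] holds for either sign of $\Lambda$. We recover it in Section 6.

### Known proofs and what is new

Andrews and Clutterbuck proved the estimate for regular solutions on mean convex Euclidean domains [AC1, §4]. They also proved the analogue for closed manifolds and for Neumann data [AC2]. Li [Li] and Li–Wang [LW] extended the method to viscosity solutions.

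The only proof I know in the present generality is that of [LTW]. It combines four ingredients:

* a comparison theorem for $\rho$ (§3 there);
* a second comparison theorem, for $d$ on $M\times M$, involving an infimum over coupling matrices (§4);
* the parabolic theorem on sums [CIL, Theorem 8.3], to treat nonsmooth solutions (§§2, 5);
* a comparison principle between viscosity sub- and supersolutions, invoked without proof (§6).

The theorem on sums rests on Alexandrov's theorem and Jensen's lemma. It remains the tool in recent work on two-point estimates, such as [JL].

The present proof makes three simplifications.

* **Gaussian averaging replaces the theorem on sums.** At a two-point maximum, the two equations have the same principal coefficients in suitable coordinates. We bound each subsolution by a solution of one constant-coefficient heat equation and add the bounds (Lemma 1).
* **One computation replaces both geometric comparison theorems.** We cut the geodesic between the two points at its midpoint, which then acts as a boundary point with $H_f=0$ for each half (Lemma 2). This also explains the condition $\Lambda\le0$.
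* **No general comparison principle or boundary case analysis is needed.** Part (a) follows directly from (V). In part (b), the single chain of inequalities (8) keeps the whole geodesic away from the boundary and rules out a vanishing gradient.

Several ideas are borrowed. The plan of proving (a) first and then using concavity is from [AC1]. The variation fields and the completed square in Lemma 2 are standard and appear in [AC2, LTW]. Smooth upper supports for distance functions go back to Calabi [Ca], and sup-convolution is used as in [JLS]. Comparing two weak solutions through a smooth evolution placed between them is the idea behind Ilmanen's avoidance principle [Il]. No result of these papers is assumed below. Sections 2–4 contain the whole proof.

## 2. Adding two subsolutions

**Lemma 1.** *Let $U_1,U_2$ be continuous viscosity subsolutions, near the origin of $\mathbb R^n\times\mathbb R$, of*
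$$\partial_tU_i=\operatorname{tr}\big(a_i(x,DU_i)D^2U_i\big)+b_i(x,DU_i).$$
*Assume that the symmetric matrices $a_i$ and the functions $b_i$ are continuous near $(0,p)$, and that $a_1(0,p)=a_2(0,p)=A\ge0$. Only test functions with gradient near $p$ are required.*

*Let $\Psi$ be $C^2$, with $D_x\Psi=D_y\Psi=p$ at the origin. Suppose $U_1(x,t)+U_2(y,t)-\Psi(x,y,t)$ has a local maximum at the origin. Then $\psi(x,t)=\Psi(x,x,t)$ satisfies, at the origin,*
$$\psi_t\le\operatorname{tr}(AD^2\psi)+b_1(0,p)+b_2(0,p).$$

*Proof.* Subtracting affine functions of space and time, we may assume that $p=0$ and that $U_i$, $b_i$ and $\Psi$ vanish at the origin. Put $\mu=\psi_t(0,0)$ and $X=D^2\psi(0,0)$. Fix $\delta\in(0,1)$ and let
$$q(z,t)=(\mu-\delta)t+\tfrac12\langle Xz,z\rangle+\delta|z|^2 .$$
There is $K\ge1$ such that, for small $x,y$, small $t\le0$ and all $z\in\mathbb R^n$,
$$U_1(x,t)+U_2(y,t)\le q(z,t)+K|x-z|^2+K|y-z|^2.\tag{2}$$
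Indeed, $\Psi\le(\mu-\delta)t+P(x,y)$, where $P$ is the spatial quadratic Taylor term of $\Psi$ plus $\frac\delta4(|x|^2+|y|^2)$. Expanding $P$ about $(z,z)$ and applying Young's inequality to the cross term gives (2).

Let $\hat A=A+(\delta/K)I$. Choose $r>0$ so small that (2) holds for $|x|,|y|\le r$ and $-r\le t\le0$, and that
$$0\le\hat A-a_i(x,v)\le\frac{2\delta}{K}I,\qquad b_i(x,v)\le\delta\qquad\text{for }|x|\le r,\ |v|\le7Kr.\tag{3}$$
Let $Y$ be a centred Gaussian vector with covariance $2\hat A$. For small $\tau>0$, $z\in\mathbb R^n$ and $-\tau\le t\le0$, set
$$g_i(z)=\max_{|x|\le r}\big\{U_i(x,-\tau)-K|x-z|^2\big\},\qquad G_i(z,t)=\mathbb E\,g_i\big(z+\sqrt{t+\tau}\,Y\big).$$
The function $g_i+K|z|^2$ is convex, and $|Dg_i|\le2K(r+|z|)$ almost everywhere. Hence $G_i$ is continuous, and for $t>-\tau$ it is smooth with
$$\partial_tG_i=\operatorname{tr}(\hat AD^2G_i),\qquad D^2G_i\ge-2KI .$$
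Also $|DG_i|\le5Kr$ for $|z|\le r$, if $\tau$ is small.

We claim that, on the cylinder $|z|\le r$, $-\tau\le t\le0$,
$$U_i\le w_i:=G_i+\delta|z|^2+c_0\delta(t+\tau),\qquad\text{where } c_0=2\operatorname{tr}A+6n+1 .$$
Taking $x=z$ in the maximum defining $g_i$ proves this at $t=-\tau$. The same choice gives $G_i(z,t)\ge U_i(z,-\tau)-K\tau\,\mathbb E|Y|^2$. By uniform continuity of $U_i$, the term $\delta r^2$ therefore ensures the claim on $|z|=r$ when $\tau$ is small.

Inside the cylinder $|Dw_i|\le7Kr$. With the coefficients evaluated at $(z,Dw_i)$, (3) and $D^2G_i\ge-2KI$ give
$$\operatorname{tr}(a_iD^2w_i)+b_i\le\operatorname{tr}(\hat AD^2G_i)+4n\delta+2\delta\operatorname{tr}\hat A+\delta\le\partial_tw_i .$$
If the claim failed, $U_i-w_i-\varepsilon/|t|$ would have a positive interior maximum for small $\varepsilon>0$. This contradicts the definition of a subsolution, because $\partial_t(\varepsilon/|t|)>0$ for $t<0$. The claim follows.

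By (2), $g_1+g_2\le q(\cdot,-\tau)$. Adding the two bounds $U_i\le w_i$ at the origin gives
$$0\le\mathbb E\,q(\sqrt\tau\,Y,-\tau)+2c_0\delta\tau=\tau\big(-\mu+\delta+\operatorname{tr}(\hat AX)+2\delta\operatorname{tr}\hat A+2c_0\delta\big).$$
Divide by $\tau$ and let $\delta\to0$. Since $\hat A\to A$, we obtain $\mu\le\operatorname{tr}(AX)$. ∎

## 3. One second-variation estimate

Extend $M$ slightly beyond its boundary. Let $\gamma:[0,\ell]\to M$ be a unit-speed geodesic, and let $e_1,\dots,e_n=\gamma'$ be a parallel orthonormal frame along it. The frame gives normal coordinates $z$ at $\gamma(0)$ and $x$ at $\gamma(\ell)$. Write $x=(\bar x,x_n)$ and $z=(\bar z,z_n)$, and let $\dot f,\ddot f$ be the derivatives of $f\circ\gamma$.

**Lemma 2.** *Suppose $C>0$ on $[0,\ell]$, and put $c=1/C(\ell)$. Points with small coordinates $z$ and $x$ are joined by a curve close to $\gamma$ whose length is a smooth function*
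$$L(z,x)=\ell+x_n-z_n+B(\bar z,\bar x)+O(|z|^3+|x|^3).\tag{4}$$
*Here $B$ is a quadratic form, and the number $J=\Delta_{\bar x}\big[B(c\bar x,\bar x)\big]$ satisfies*
$$J-\dot f(\ell)\le-h(\ell)+c^2\big(h(0)-\dot f(0)\big).\tag{5}$$

*Proof.* Let $\eta=cC$. Take the curve $s\mapsto\exp_{\gamma(s)}V(s)$, where, in the parallel frame,
$$V(s)=\eta(s)\Big(\big(1-\tfrac s\ell\big)\frac zc+\tfrac s\ell\,x\Big).$$
The first and second variation formulas give (4), where $2B$ is the index form of the normal part of $V$. There are no second-order endpoint terms, since the curves $\lambda\mapsto\exp_{\gamma(s)}\lambda V(s)$ are geodesics. For $\bar z=c\bar x$ the normal part is $\eta\bar x$, so
$$J=\int_0^\ell\big((n-1)\eta'^2-\eta^2\operatorname{Ric}(\gamma',\gamma')\big)\,ds .$$

The integrand is at most $\big(\eta^2(\dot f-h)\big)'$. Under (G1) with $N>n$, this derivative minus the integrand is
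$$(N-n)\eta'^2+2\eta\eta'\dot f+\eta^2\big(\operatorname{Ric}(\gamma',\gamma')+\ddot f-(N-1)\kappa\big)\ \ge\ \frac{\big((N-n)\eta'+\eta\dot f\big)^2}{N-n}\ \ge\ 0 .$$
For $N=n$ the difference is $\eta^2(\operatorname{Ric}(\gamma',\gamma')-(n-1)\kappa)\ge0$. Under (G2) it is $\operatorname{Ric}(\gamma',\gamma')+\ddot f\ge0$. Integrating gives (5). ∎

## 4. Proof of the theorem

### A smooth upper support for $\rho$

Let $x_0\in M$ and $0<\theta<\ell:=\rho(x_0)$. We first find a smooth function $\tilde\rho\ge\rho$ near $x_0$ such that, at $x_0$,
$$\tilde\rho=\ell,\qquad|\nabla\tilde\rho|=1,\qquad\nabla^2\tilde\rho(\nabla\tilde\rho,\nabla\tilde\rho)=0,\qquad\Delta_f\tilde\rho\le-h(\ell-\theta)+k\theta.\tag{6}$$

Suppose first that $C(\ell)>0$. Apply Lemma 2 to a shortest geodesic from $\partial M$ to $x_0$. Near its initial point, $\partial M$ is a graph $z_n=F(\bar z)$ with $F(0)=0$, $DF(0)=0$ and $\Delta F(0)=H$. Put
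$$\tilde\rho(x)=L\big((c\bar x,F(c\bar x)),\,x\big).$$
This is the length of a curve from $\partial M$ to $x$. The part of that curve after its last contact with $\partial M$ lies in $M$, so $\tilde\rho\ge\rho$. The three equalities in (6) follow from (4). Since $H_f=H+\dot f(0)$, (5) gives
$$\Delta_f\tilde\rho=J-c^2H-\dot f(\ell)\le-h(\ell)+c^2\big(h(0)-H_f\big)\le-h(\ell).$$
Now (6) follows from $h'\ge-k$.

If $C(\ell)=0$, use the same construction with $\Lambda-\delta$ in place of $\Lambda$. This preserves (G1) and replaces $C$ by $C+\delta S$, where $S''+\kappa S=0$, $S(0)=0$ and $S'(0)=1$. By Sturm separation $S>0$ on $(0,\ell]$, so Lemma 2 applies. Since $C'(\ell)<0$, the new value of $h(\ell)$ tends to $+\infty$ as $\delta\downarrow0$. So (6), with the original $h$, holds for small $\delta$.

By (6), any $C^2$ function $\varphi$ with $\varphi'(\ell-\theta)>0$ satisfies
$$Q[\varphi(\tilde\rho-\theta)](x_0)\le\big(\mathcal L\varphi+k\theta\,\beta(\varphi')\varphi'\big)(\ell-\theta).\tag{7}$$
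The purpose of the shift by $\theta$ is to avoid the endpoint $s=R$, where $h$ may blow up and $\varphi'$ may vanish while $\varphi''$ does not.

### Proof of (a)

By symmetry it suffices to show $u\le\varphi(\rho,t)$. Suppose this fails. Choose $T_1<T$ and $\varepsilon>0$ such that $u-\varphi(\rho,t)-\varepsilon/(T_1-t)$ is positive somewhere in $M\times[0,T_1)$. For each $\theta>0$, the larger function
$$u-\varphi\big((\rho-\theta)^+,t\big)-\frac{\varepsilon}{T_1-t}$$
attains a positive maximum at some $(x_0,t_0)$. For small $\theta$, uniform continuity makes this function negative where $t=0$ or $\rho\le\theta$. Thus $t_0>0$ and $\sigma:=\rho(x_0)-\theta\in(0,R)$.

Put $w=\varphi(\tilde\rho-\theta,t)+\varepsilon/(T_1-t)$. Since $\varphi'\ge0$, the function $u-w$ has a local maximum at $(x_0,t_0)$.

If $\varphi'(\sigma,t_0)=0$, then $\sigma$ is an interior minimum of $\varphi'(\cdot,t_0)$, so $\varphi''(\sigma,t_0)=0$. Then (V) gives $w_t\le0$, whereas (1) gives $w_t>\varphi_t\ge0$.

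Hence $\varphi'(\sigma,t_0)>0$. Now (V), (7) and (1) yield
$$\varepsilon/T_1^2\le k\theta\,\beta(\varphi')\varphi'\quad\text{at }(\sigma,t_0).$$
As $\beta(\varphi')\varphi'$ is bounded for $t\le T_1$, this is false for small $\theta$. ∎

### Proof of (b)

Suppose the conclusion fails. For suitable $T_1<T$ and $\varepsilon>0$, the function
$$u(x,t)-u(y,t)-2\varphi\big(d(x,y)/2,t\big)-\frac{\varepsilon}{T_1-t}$$
attains a positive maximum at some $(x_1,x_2,t_0)$. Necessarily $t_0>0$ and $\ell:=d(x_1,x_2)/2>0$. Put $m=(\rho(x_1)+\rho(x_2))/2$. At time $t_0$, part (a) and concavity give
$$2\varphi(\ell)<u(x_1)-u(x_2)\le\varphi(\rho(x_1))+\varphi(\rho(x_2))\le2\varphi(m).\tag{8}$$
Hence $\ell<m\le R$ by monotonicity, and $\varphi'(\ell,t_0)>0$ by concavity. Every path from $x_1$ to $x_2$ that meets $\partial M$ has length at least $2m>2\ell$. A shortest path is therefore a geodesic in the interior of $M$.

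Apply Lemma 2 to the two halves of this geodesic, each running from the midpoint to $x_i$. Use the same vectors $e_1,\dots,e_{n-1}$ at the midpoint for both. Denote the resulting objects by $L_i,B_i,J_i,\dot f_i$, and the normal coordinates at $x_1$ and $x_2$ by $x$ and $y$. Coordinates $(\bar z,0)$ describe the same point for both halves, so
$$d(x,y)\le2s(x,y):=L_1\big((c\bar x,0),x\big)+L_2\big((c\bar x,0),y\big),$$
with equality at the origin. By (4), $D_xs=D_ys=e_n/2$ at the origin, and
$$s(x,x)=\ell+x_n+\tfrac12(B_1+B_2)(c\bar x,\bar x)+O(|x|^3).$$

Now apply Lemma 1 in these coordinates, with time centred at $t_0$, to
$$U_1=u,\qquad U_2=-u,\qquad\Psi=2\varphi(s(x,y),t)+\frac{\varepsilon}{T_1-t}.$$
Evaluate the derivatives of $\varphi$ at $(\ell,t_0)$, and $\alpha,\beta$ at $\varphi'$. The common gradient is $p=\varphi'e_n\ne0$, so the coefficients of $Q$ are continuous near $(0,p)$. The Christoffel symbols vanish at both origins, so
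$$A=\operatorname{diag}(\beta,\dots,\beta,\alpha),\qquad b_i(0,p)=-\beta\varphi'\dot f_i(\ell).$$
Lemma 1, followed by (5) and $\dot f_1(0)+\dot f_2(0)=0$, gives
$$2\varphi_t+\frac{\varepsilon}{(T_1-t_0)^2}\le2\alpha\varphi''+\beta\varphi'\sum_{i=1}^2\big(J_i-\dot f_i(\ell)\big)\le2\mathcal L\varphi+2c^2h(0)\,\beta\varphi' .$$
Since $\Lambda\le0$, we have $h(0)\le0$. This contradicts (1). ∎

## 5. The two corrections are necessary

In both examples $f=0$ and $Q=\Delta$.

**Example 1: $\Lambda>0$.** Fix $N=n\ge2$, $\kappa\in\mathbb R$ and $\Lambda>0$, and put $\lambda=(n-1)\kappa+1$. Let $M$ be the closed ball of radius $a$ about a point $o$ in the simply connected space form of curvature $\kappa$. For small $a$ we have $R=D/2=a$ and $H\ge(n-1)\Lambda$. Since $h(0)>0$, we may also assume that $\lambda s\le h(s)<\infty$ on $[0,a]$. Then
$$\varphi(s,t)=e^{-\lambda t}s$$
is increasing and concave in $s$, and satisfies $\varphi_t\ge\mathcal L\varphi$ on $[0,a]$.

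Let $\xi$ be the signed distance to a totally geodesic hypersurface through $o$, and let
$$u_0=\max\{-\rho,\min\{\xi,\rho\}\}.$$
This function is $1$-Lipschitz, satisfies $|u_0|\le\rho$, and equals $\xi$ near $o$. The solution $u$ of the Dirichlet heat equation with initial value $u_0$ therefore meets every hypothesis of [LTW, Theorem 1.1(1)]. That theorem would give
$$|\nabla u(o,t)|\le e^{-\lambda t}=1-(n-1)\kappa t-t+O(t^2).$$

However, $u$ is smooth up to $t=0$ near $o$, and $\Delta\xi=-(n-1)\kappa\xi+O(\xi^3)$. With $e=\nabla\xi(o)$, it follows that
$$\partial_eu(o,t)=1+t\,\partial_e\Delta\xi(o)+O(t^2)=1-(n-1)\kappa t+O(t^2).$$
This contradicts the previous bound for small $t>0$.

A concrete instance is the Euclidean unit disc, with $\kappa=0$, $\Lambda=\frac12$, $h(s)=1/(2-s)$ and $\varphi=e^{-t}s$.

**Example 2: $R>D/2$.** Close one end of a thin flat cylinder of length $1$ with a small smooth convex cap. The resulting surface has $\operatorname{Ric}\ge0$, $H=0$, $R\ge1$ and $D<2$. The test function $\sin(\frac\pi2\min\{\rho,1\})$ shows that the first Dirichlet eigenvalue satisfies
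$$\lambda_1\le\pi^2/4<\pi^2/D^2 .$$
Let $u=e^{-\lambda_1t}u_1$, where $u_1$ is a first eigenfunction. Let $\varphi=Ke^{-\pi^2t/D^2}\sin(\pi s/D)$ on $[0,D/2]$, continued as a constant in $s$.

On $[0,D/2]$ this function is increasing and concave and solves $\varphi_t=\varphi''$. Both initial inequalities hold for large $K$. Yet the oscillation of $u$ decays more slowly than $\varphi$, so the conclusion fails for large $t$. Thus it is not enough to impose (1) on $[0,D/2]$.

## 6. The eigenvalue bound

Suppose $Q$ is homogeneous of degree $q>0$, with $\alpha(s)=as^{q-1}$ and $\beta(s)=bs^{q-1}$. As in [LTW], let $\bar\lambda(Q)$ be the supremum of those $\lambda$ for which $Q[v]=-\lambda v^q$ has a positive viscosity supersolution in the interior of $M$.

**Corollary.** *Assume (G1), with any $\Lambda$, or (G2). Let $\varphi\in C^1[0,R]\cap C^2(0,R)$ satisfy $\varphi(0)=0$, and suppose $\varphi'>0$ and $\mathcal L\varphi\le-\lambda\varphi^q$ on $(0,R)$. Then $\bar\lambda(Q)\ge\lambda$.*

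Take for $\varphi$ the increasing first eigenfunction of $\mathcal L$ with $\varphi(0)=\varphi'(R)=0$. The corollary then gives [LTW, Theorem 1.2], with its boundary hypothesis read as $H_f\ge(N-1)\Lambda$, as in the proof given there.

*Proof.* Suppose a smooth $\psi$ touches $v_\theta=\varphi(\rho-\theta)$ from below at a point of $\{\rho>\theta\}$. Then it also touches $\varphi(\tilde\rho-\theta)$ from below. So $\nabla\psi\ne0$ there, and (7) gives
$$Q[\psi]\le-\lambda v_\theta^q+k\theta\,b\max(\varphi')^q .$$
As $\theta\to0$, $v_\theta$ converges to $v=\varphi(\rho)$ locally uniformly in the interior. Every strict local minimum of $v-\psi$ is thus a limit of local minima of $v_\theta-\psi$. At such a point the lower semicontinuous envelope of $Q$ satisfies $Q_*[\psi]\le-\lambda v^q$. Hence $v$ is a positive viscosity supersolution. ∎

## References

[AC1] B. Andrews and J. Clutterbuck, *Time-interior gradient estimates for quasilinear parabolic equations*, Indiana Univ. Math. J. 58 (2009), 351–380.

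[AC2] B. Andrews and J. Clutterbuck, *Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue*, Anal. PDE 6 (2013), 1013–1024.

[Ca] E. Calabi, *An extension of E. Hopf's maximum principle with an application to Riemannian geometry*, Duke Math. J. 25 (1958), 45–56.

[CIL] M. G. Crandall, H. Ishii and P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992), 1–67.

[Il] T. Ilmanen, *The level-set flow on a manifold*, Proc. Sympos. Pure Math. 54, Part 1, Amer. Math. Soc., 1993, 193–204.

[JL] T. Jeffres and X. Li, *Li–Yau and Harnack estimates for nonlinear parabolic equations*, arXiv:2610.09009.

[JLS] R. Jensen, P.-L. Lions and P. E. Souganidis, *A uniqueness result for viscosity solutions of second order fully nonlinear partial differential equations*, Proc. Amer. Math. Soc. 102 (1988), 975–978.

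[Li] X. Li, *Moduli of continuity for viscosity solutions*, arXiv:1511.02184.

[LTW] X. Li, Y. Tu and K. Wang, *On a class of quasilinear operators on smooth metric measure spaces*, arXiv:2009.10418; published in Comm. Anal. Geom. (2024).

[LW] X. Li and K. Wang, *Moduli of continuity for viscosity solutions on manifolds*, arXiv:1511.02185.
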